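# Total variation asymptotics and sharp moment conditions for the nonlinear wave equation with Lévy white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spatial integrals of the solution to the one-dimensional nonlinear wave equation driven by pure-jump Lévy white noise. We prove that the central limit theorem holds in total variation for every Lévy measure of finite variance, including purely atomic ones. A third moment gives the rate $R^{-1/2}$ with its exact constant, and higher moments give Edgeworth expansions in total variation. For $0<\delta<1$, a moment of order $2+\delta$ is necessary and sufficient for the rate $R^{-\delta/2}$ in integrated form.

## 1. Introduction

Let $N$ be a Poisson random measure on $\mathbb R_+\times\mathbb R\times(\mathbb R\setminus\{0\})$ with intensity $ds\,dy\,\nu(dz)$, and let $\widehat N$ be its compensated version. Put $L(ds,dy)=\int z\,\widehat N(ds,dy,dz)$ and $m_k=\int|z|^k\nu(dz)$. Let $u$ be the mild solution of
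$$(\partial_t^2-\partial_x^2)u=\sigma(u)\dot L,\qquad u(0,\cdot)=1,\quad \partial_tu(0,\cdot)=0 .$$
Our only standing assumption is
$$\sigma\text{ is Lipschitz},\qquad \sigma(1)\ne0,\qquad 0<m_2<\infty. \tag{H}$$

Fix $t>0$ and set
$$F_R=F_R(t)=\int_{-R}^R(u(t,x)-1)\,dx,\qquad \sigma_R^2=\operatorname{Var}F_R .$$
Let $\mu_R$ be the law of $F_R/\sigma_R$ and $\gamma$ the standard normal law. We write $d_{TV}(R)$, $d_K(R)$ and $d_W(R)$ for their total variation, Kolmogorov and 1-Wasserstein distances, and $d(R)$ for any one of the three.

### Previous results

Balan and Zheng first treated $\sigma(u)=u$ in [1]. For general $\sigma$, they proved $d_W(R)=O(R^{-1/2})$ and a functional central limit theorem, both under $m_4<\infty$ [2, Theorem 1.2].

Li and Milesis [3, Theorem 1.1] used finite propagation speed to obtain $d_K(R)=O(R^{-\delta/2})$ under $m_{2+\delta}<\infty$, for $0<\delta\le1$. They also allow a drift and nonlinear observables, which we do not consider.

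Total variation bounds are known for Gaussian noise [4, 5]. For pure-jump noise, I know of no earlier total variation result, lower bound or asymptotic expansion for this equation.

### New results

For a signed measure $\mu$, let $\|\mu\|$ be the total mass of $|\mu|$, and put
$$\|\mu\|_w=\int(1+|x|)\,|\mu|(dx).$$
Then $d(R)\le\|\mu_R-\gamma\|_w$ for all three distances.

Let $\kappa_j(R)$ be the cumulants of $\mu_R$ and $\mathrm{He}_n$ the monic Hermite polynomials. The Edgeworth measure of order $k$ is
$$\gamma_{R,k}(dx)=\sum\ \prod_{j=3}^k\frac1{n_j!}\Big(\frac{\kappa_j(R)}{j!}\Big)^{n_j}\,\mathrm{He}_{3n_3+\dots+kn_k}(x)\,\gamma(dx),$$
where the sum is over integers $n_j\ge0$ with $\sum_j(j-2)n_j\le k-2$. In particular $\gamma_{R,2}=\gamma$.

**Theorem 1.** *Assume* (H) *and let $R\to\infty$.*

**(a)** *$\|\mu_R-\gamma\|_w\to0$.*

**(b)** *There are $c,C>0$ such that, for large $R$,*
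$$d(R)\ge c\int z^2\min(1,z^2/R)\,\nu(dz)-CR^{-1/2}.\tag{1}$$
*For $0<\delta<1$ and each of the three distances,*
$$m_{2+\delta}<\infty\iff\int_1^\infty R^{\delta/2-1}d(R)\,dR<\infty .$$
*When this holds, $\|\mu_R-\gamma\|_w=o(R^{-\delta/2})$.*

**(c)** *If $m_k<\infty$ for an integer $k\ge3$, then $\|\mu_R-\gamma_{R,k}\|_w=o(R^{-(k-2)/2})$.*

**(d)** *If $m_3<\infty$, then $\kappa=\lim\sqrt R\,\kappa_3(R)$ exists and is given by* (17) *below. Moreover,*
$$\sqrt R\,\big(d_{TV}(R),\,d_K(R),\,d_W(R)\big)\longrightarrow\frac{|\kappa|}{6\sqrt{2\pi}}\big(1+4e^{-3/2},\ 1,\ 4e^{-1/2}\big).$$
*If $\kappa=0$ and $m_4<\infty$, then $\|\mu_R-\gamma\|_w=O(R^{-1})$.*

**(e)** *The process $R^{-1/2}F_R(\cdot)$ converges in law in $C(\mathbb R_+)$ to a centered Gaussian process.*

**Corollary 2** (exact orders). *Assume* (H). *The following hold for each of the three distances.*

1. *If $m_3<\infty$ and $\int z^3\nu(dz)\neq0$, then $d(R)\asymp R^{-1/2}$ for every sufficiently small $t>0$.*
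2. *If $m_3<\infty$, $\sigma(u)=u$ and $\int z^3\nu(dz)\ge0$, then $d(R)\asymp R^{-1/2}$ for every $t>0$. This includes symmetric noise.*
3. *If $\sigma$ is bounded and $\nu(|z|>x)\asymp x^{-\alpha}$ as $x\to\infty$, with $2<\alpha<3$, then $d(R)\asymp R^{1-\alpha/2}$.*

Part (e) is a routine consequence of finite-range dependence. It is included because it removes the last use of $m_4$ from [2, Theorem 1.2].

The main difficulty is smoothness. If $\nu$ is finite, $F_R$ has an atom. If moreover $\nu=\delta_1$ and $\sigma$ is constant, $u(t,x)$ is lattice valued. Also, $\sigma$ may vanish on intervals. General Edgeworth theorems for dependent sums, such as [6, 7], assume a Cramér-type condition. We prove that a conditional smoothing property always holds here (Proposition 4).

Several ideas are borrowed. For independent summands, the models for (a), (b) and (d) are the theorems of Prokhorov [8], Heyde [9], and Sirazhdinov and Mamatov [10]. Section 4 uses Prokhorov's splitting, and Section 5 uses Heinrich's factorization [11]. Section 3 combines perturbation of jump times, as in Carlen and Pardoux [12], with freezing the coefficient near the final time, as in Fournier and Printems [13]. Summation over mollification scales also appears in [3, §4], for the heat equation with Gaussian noise.

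## 2. Preliminaries

The field $u(t\,\cdot,t\,\cdot)$ solves the same equation with Lévy measure $t^2\nu$. We therefore take $t=1$ unless stated otherwise. Constants $c,C>0$ may depend on $\sigma$, $\nu$ and $k$, and $R$ is always large.

We work in the strip $[0,1]\times\mathbb R$. Write $(s,y)\prec(s',y')$ if $|y'-y|<s'-s$, and let $D(q)=\{p:p\prec q\}$. The equation reads
$$u(q)=1+\frac12\int_{D(q)}\sigma(u)\,dL .$$

We use the following standard facts; see [2]. If $k\ge2$ is real and $m_k<\infty$, then $\sup_q\|u(q)\|_k<\infty$ and the Picard iterates converge uniformly in $L^k$. For predictable $g$, Rosenthal's inequality gives
$$\Big\|\int_Ag\,dL\Big\|_k\le C_k\big((m_2|A|)^{1/2}+(m_k|A|)^{1/k}\big)\sup_p\|g(p)\|_k. \tag{2}$$
In particular, $\|u(p)-u(p')\|_2^2\le C|p-p'|$. By Picard iteration, $u(q)$ depends only on the noise in $D(q)$, and the construction commutes with spatial translations.

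For a Borel set $A$ and a predictable square-integrable $g$,
$$E\Big[\int_Ag\,dL\ \Big|\ \text{the noise outside }A\Big]=0.\tag{3}$$
This is immediate for elementary $g$ and extends by isometry.

**Adding a point.** For $\xi=(p,z)$ and a functional $Y$ of $N$, write $Y^\xi=Y(N+\delta_\xi)$. The Mecke formula [14, Theorem 4.1] states that
$$E\int G(\xi,N)\,N(d\xi)=\int E\,G(\xi,N+\delta_\xi)\,dp\,\nu(dz).$$
In particular, an almost sure property of $N$ holds almost surely for $N+\delta_\xi$, for almost every $\xi$. By [2, Propositions 3.1 and 3.3], for each $q$ and almost every $\xi$,
$$u^\xi(q)-u(q)=\frac z2\sigma(u(p))\mathbf 1_{p\prec q}+\frac12\int_{D(q)}\big(\sigma(u^\xi)-\sigma(u)\big)dL,\tag{4}$$
$$\|u^\xi(q)-u(q)\|_2\le C|z|\mathbf 1_{p\prec q}.\tag{5}$$

**Decomposition along characteristics.** By stochastic Fubini, $F_R=\int\varphi_R\,\sigma(u)\,dL$, where
$$\varphi_R(s,y)=\tfrac12\big|\{x\in[-R,R]:|x-y|<1-s\}\big| .$$
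This kernel equals $1-s$ for $|y|\le R-1$ and vanishes for $|y|\ge R+1$.

Let $S_j=\{(s,y):2j-2<s+y\le2j\}$. Let $\eta_j$ be the noise in $S_j$, translated to $S_0$, so that the $\eta_j$ are i.i.d. Put
$$X_j^R=\int_{S_j}\varphi_R\,\sigma(u)\,dL,\qquad X_j=\int_{S_j}(1-s)\sigma(u)\,dL .$$
Then $F_R=\sum_jX_j^R$. We have $X^R_j=X_j$ for $R+O(1)$ consecutive indices, which we call *interior*. Apart from $O(1)$ neighbouring indices, the other terms vanish.

If $p\in S_j$, then $D(p)\subset S_{j-1}\cup S_j$. Hence $X_j^R$ is a function of $(\eta_{j-1},\eta_j)$, and $X_j$ is a function of this pair that does not depend on $j$. By (3), $E[X_j^R\mid\eta_i,\ i<j]=0$. Thus
$$\sigma_R^2=R\,EX_1^2+O(1).$$
Here $EX_1^2>0$, by $L^2$-continuity of $u$ and $\sigma(1)\ne0$.

Finally, stochastic Fubini gives
$$|X_j^R|\le \bar X_j:=1+\int_{2j-3}^{2j+1}\Big|\frac12\int_{S_j\cap D(1,x)}\sigma(u)\,dL\Big|\,dx .$$
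All $\bar X_j$ have the law of $\bar X:=\bar X_1$. If $m_k<\infty$, then $E\bar X^k<\infty$ by (2), and we define
$$\omega_k(r)=E\big[\bar X^k\min(1,r\bar X)\big].$$
We have $\omega_k(r)\to0$ as $r\to0$, $\omega_k(r)\ge r$ for $r\le1$, and $\omega_k(ar)\le(1+a)\omega_k(r)$.

## 3. Conditional smoothing

### 3.1 The coefficient does not die out

**Lemma 3.** *$P\big(\sigma(u(1,0))\ne0\big)>0$.*

*Proof.* Put $q_0=(1,0)$. For $0\le s<1$, let $p_s=(s,1-s)$, a point on the boundary of $D(q_0)$. Let $\Sigma_s$ be the support of the law of $(u(p_s),u(q_0))$. We first show that, for $z_0\in\operatorname{supp}\nu$,
$$(v,w)\in\Sigma_s\ \Longrightarrow\ \big(v,\,w+\tfrac12z_0\sigma(v)\big)\in\Sigma_s.\tag{6}$$

For almost every $\xi$, the pair $(u^\xi(p_s),u^\xi(q_0))$ lies in $\Sigma_s$ almost surely. Let $\xi=(p,z)\to(p_s,z_0)$ along a sequence that avoids the exceptional null sets, with $p\prec q_0$ and $p$ later than $p_s$. Then $u^\xi(p_s)=u(p_s)$. By (4) and (5),
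$$\big\|u^\xi(q_0)-u(q_0)-\tfrac12z\sigma(u(p))\big\|_2^2\le Cz^2\,|\{q:p\prec q\prec q_0\}|\to0 .$$
So the continuous map in (6) sends $(u(p_s),u(q_0))$ into $\Sigma_s$ almost surely. The preimage of $\Sigma_s$ is closed and has full measure, so it contains $\Sigma_s$. This proves (6).

Now suppose that $\sigma(u(q_0))=0$ almost surely. Then $\sigma(w)=0$ for all $(v,w)\in\Sigma_s$. Choose $\epsilon>0$ such that $\sigma$ has no zero in $[1-\epsilon,1+\epsilon]$. It suffices to find $s$, $(v,w)\in\Sigma_s$ and $z_0\in\operatorname{supp}\nu$ with
$$0<|z_0\sigma(v)|<\epsilon,\qquad (1-w)z_0\sigma(v)\ge0.\tag{7}$$
Indeed, iterating (6) then moves $w$ into $[1-\epsilon,1+\epsilon]$, a contradiction.

If $\nu$ is infinite, take $s=0$, $v=1$ and $z_0\neq0$ small. Since $Eu(q_0)=1$, the support of $u(q_0)$ meets both $(-\infty,1]$ and $[1,\infty)$. So $w$ can be chosen to satisfy (7).

If $\nu$ is finite, put $b=\int z\,\nu(dz)$. With positive probability $N$ has no point over $D(q_0)$. On this event, Picard iteration gives $(u(p_s),u(q_0))=(\bar u(s),\bar u(1))$, where
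$$\bar u''=-b\sigma(\bar u),\qquad \bar u(0)=1,\quad\bar u'(0)=0 .$$
Hence $(\bar u(s),\bar u(1))\in\Sigma_s$. It follows that $\sigma(\bar u(1))=0$, and so $b\ne0$.

Conservation of energy gives $\frac12(\bar u')^2+b\int_1^{\bar u}\sigma=0$. Thus, at each of its zeros, the function $(1-\bar u)b\sigma(1)$ has first derivative $0$ and second derivative $b^2\sigma(1)^2>0$. It starts at zero, so it is never negative. Choose $z_0\in\operatorname{supp}\nu$ with $z_0b>0$, and choose $s$ slightly below the first zero of $\sigma(\bar u(\cdot))$. Then (7) holds for $(v,w)=(\bar u(s),\bar u(1))$. ∎

### 3.2 The smoothing property and a criterion

Put $H=X_1+X_2$ and $\mathbf e=(\eta_0,\eta_2)$, and let $\pi$ be the law of $\mathbf e$.

**Proposition 4.** *The law of $(\mathbf e,H)$ is not singular with respect to $\pi\otimes\mathrm{Leb}$.*

For an integrable random variable $W\ge0$, define the measure $\mathsf m^W=E[W;(\mathbf e,H)\in\cdot\,]$. Let $\mathsf m^W_\theta$ be its convolution, in the second variable, with the normal law $\mathcal N(0,\theta^{-2})$. For $0<\theta\le\Theta$, put
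$$\mathcal E(W;\theta,\Theta)=\|\mathsf m_\Theta^W-\mathsf m_\theta^W\|.$$
Replacing $W$ by $W'$ changes this quantity by at most $2E|W-W'|$.

To prove Proposition 4, it suffices to find $W$ and $\theta$ such that
$$\liminf_{\Theta\to\infty}\mathcal E(W;\theta,\Theta)<EW.\tag{8}$$
Indeed, disintegrate over $\mathbf e$. Weak lower semicontinuity of the total variation norm and Fatou's lemma give $\|\mathsf m^W-\mathsf m^W_\theta\|<\|\mathsf m^W\|$. Since $\mathsf m^W_\theta\ll\pi\otimes\mathrm{Leb}$, the measure $\mathsf m^W$ is not singular. It is absolutely continuous with respect to the law of $(\mathbf e,H)$, so that law is not singular either.

By duality, $\mathcal E(W;\theta,\Theta)\le\sup_f|E[Wf'(H)]|$, where the supremum is over measurable $f=f(\mathbf e,x)$ that are $C^2$ in $x$ and satisfy
$$|f|\le1/\theta,\qquad|f'|\le2,\qquad|f''|\le2\Theta.\tag{9}$$
To see this, convolve a test function bounded by $1$ with the difference of the two normal distribution functions. That difference has $L^1$ norm at most $1/\theta$. We suppress $\mathbf e$ from the notation, since none of the perturbations below changes it.

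By Lemma 3, there is a Lipschitz function $\rho:\mathbb R\to[0,1]$, with compact support in $\{\sigma\ne0\}$, such that $E\rho(u(1,0))>0$. Let $J=[-\frac12,\frac12]$. For $0\le\tau\le\frac14$, put $Q_\tau=(1-\tau,1]\times J\subset S_1$ and
$$g_\tau(y)=\sigma(u(1-\tau,y)),\qquad\rho_\tau(y)=\rho(u(1-\tau,y)),\qquad W_\tau=\int_J\rho_\tau(y)\,dy .$$
Then $EW_0>0$ and $E|W_\tau-W_0|\le C\sqrt\tau$. Wherever $\rho_\tau>0$, we have $c\le|g_\tau|\le C$. Finally, define
$$\Phi(\theta)=\int\min(1,\theta^2z^2)\,\nu(dz),\qquad V(a)=\int_{|z|\le a}z^2\,\nu(dz).$$

In the next two lemmas $0<\tau\le\tau_0$. The constants $\tau_0>0$ and $C$ depend only on $\sigma$, $\nu$ and $\rho$.

### 3.3 Smoothing by moving one jump

**Lemma 5.** *Let $a>0$ satisfy $\lambda:=\nu(|z|>a)>0$, and put*
$$\widetilde W=\frac1{\tau\lambda}\int_{Q_\tau\times\{|z|>a\}}\rho_\tau(y)\,N(ds,dy,dz).$$
*Then $E\widetilde W=EW_\tau$ and $E|\widetilde W-W_\tau|\le(\tau\lambda)^{-1/2}$. If $\tau^2\Phi(\Theta)\le1$, then*
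$$\mathcal E(\widetilde W;\theta,\Theta)\le C\Big(\frac1{\theta a\tau}+\sqrt\tau+\tau\sqrt{\Phi(\Theta)}+\frac1{\Theta\sqrt\lambda}+\frac1{\Theta^2\tau}\Big).$$

*Proof.* Given the noise up to time $1-\tau$, the variable $\widetilde W$ has mean $W_\tau$ and variance at most $1/(\tau\lambda)$. This proves the first two claims.

Put $h=\Theta^{-2}$ and $B=\sqrt{\Phi(\Theta)}$, so that $\tau B\le1$. We may assume $h<\tau$, since otherwise the bound is trivial. For a random field $g$, define the norm
$$\mathbf n(g)=\int E|g(q)|\,dq+\Big(h\int Eg(q)^2dq\Big)^{1/2}.$$
We have $\int_{|z|>1/\Theta}|z|\,\nu(dz)\le\sqrt{m_2}\,B$ and $V(1/\Theta)\le hB^2$. Estimate the jumps larger than $1/\Theta$ in $L^1$ and the others in $L^2$. For predictable $g$, this gives
$$E\Big|\int g\,dL\Big|\le CB\,\mathbf n(g).\tag{10}$$

Let $p=(s,y)$ and $p'=(s+h,y)$ lie in $Q_\tau$, and put $\xi=(p,z)$ and $\xi'=(p',z)$. What follows holds for almost every $(s,y,z)$. Since $|D(p')\setminus D(p)|\le2h$, (10) and the isometry give
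$$E|u(p')-u(p)|\le CBh,\qquad E|u(p')-u(p)|^2\le Ch.\tag{11}$$

Let $T\supset T'$ be the forward cones of $p$ and $p'$ in the strip. Then $|T|\le\tau^2$ and $|T\setminus T'|\le2\tau h$. Put $\Delta=u^{\xi'}-u^\xi$ and $\Delta^\sigma=\sigma(u^{\xi'})-\sigma(u^\xi)$. Both vanish off $T$. By (4), $2\Delta=zG+I$, where
$$G=\big(\sigma(u(p'))-\sigma(u(p))\big)\mathbf 1_{T'}-\sigma(u(p))\mathbf 1_{T\setminus T'},\qquad I(q)=\int_{D(q)}\Delta^\sigma dL .$$

By (11) and $\tau B\le1$, we have $\mathbf n(G)\le Ch$. The field $I$ vanishes off $T$, so (10) and the isometry give
$$\mathbf n(I)\le C(\tau^2B+\tau)\,\mathbf n(\Delta)\le C\tau\,\mathbf n(\Delta).$$
By (5), $\mathbf n(\Delta)$ is finite. For small $\tau_0$ we can therefore absorb this term and obtain $\mathbf n(\Delta)\le C|z|h$.

For large $R$, the variable $F_R-H$ does not depend on $\eta_1$, so $H^\xi-H=F_R^\xi-F_R$. Integrating (4) over $q=(1,x)$, for $\xi$ and for $\xi'$, gives
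$$H^{\xi'}-H^\xi=-zh\,\sigma(u(p))+z(1-s-h)\big(\sigma(u(p'))-\sigma(u(p))\big)+\int_T(1-s')\Delta^\sigma\,L(ds',dy').$$
Use $\|\sigma(u(p))-g_\tau(y)\|_2\le C\sqrt\tau$ for the first term, (11) for the second, and (10) for the third. We obtain
$$H^{\xi'}-H^\xi=-zh\,g_\tau(y)+r,\qquad E|r|\le C|z|h(\sqrt\tau+\tau B).$$

For $f$ as in (9), Taylor's formula now gives
$$\big|f(H^{\xi'})-f(H^\xi)+zh\,g_\tau f'(H^\xi)\big|\le2|r|+\Theta z^2h^2g_\tau^2 .$$
Multiply by $\rho_\tau/(\tau h|zg_\tau|)$, taken to be $0$ where $\rho_\tau=0$, and integrate over $s\in(1-\tau,1-h)$. The integral of $f(H^{\xi'})-f(H^\xi)$ telescopes and has modulus at most $2h/\theta$. Adding the omitted interval of length $h$, we get
$$\Big|\frac1\tau\int_{1-\tau}^1E\big[\rho_\tau(y)f'(H^\xi)\big]ds\Big|\le C\Big(\frac1{\theta|z|\tau}+\sqrt\tau+\tau B+\frac{|z|}\Theta+\frac h\tau\Big).$$

Now average over $y\in J$, and over $z$ with law $\lambda^{-1}\nu|_{\{|z|>a\}}$. By the Mecke formula, the average of the expression inside the modulus is $E[\widetilde Wf'(H)]$. The average of $|z|$ is at most $\sqrt{m_2/\lambda}$. ∎

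### 3.4 Smoothing by many small jumps

**Lemma 6.** *If $0<v\le V(a)$ and $\theta\le\Theta\le2\theta$, then*
$$\mathcal E(W_\tau;\theta,\Theta)\le C\Big(\theta\sqrt v\,\tau^2+\theta a\tau+\frac1{\theta\sqrt{v\tau^3}}\Big).$$

*Proof.* Select each point of $N$ in $Q_\tau\times\{|z|\le a\}$ independently with probability $v/V(a)$. This splits $N$ into independent Poisson measures: $N^*$, the selected points, and $N^\circ$, the rest. Correspondingly $L=L^*+L^\circ$, and $L^*$ has variance $v$ per unit area on $Q_\tau$.

Define $u^\circ$ and $H^\circ$ by using $L^\circ$ in place of $L$. Then $\mathbf e$, $g_\tau$, $\rho_\tau$ and $H^\circ$ are functions of $N^\circ$. The solutions $u$ and $u^\circ$ agree up to time $1-\tau$. Hence $K=\sup_qE|u(q)-u^\circ(q)|^2$ satisfies $K\le Cv\tau^2+C\tau^2K$, and so $K\le Cv\tau^2$.

Put $Y=\int_{Q_\tau}(1-s)g_\tau(y)\,dL^*$. Then
$$H-H^\circ-Y=\int_{Q_\tau}(1-s)(\sigma(u)-g_\tau)\,dL^*+\int_{S_1\cup S_2}(1-s)(\sigma(u)-\sigma(u^\circ))\,dL^\circ .$$
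The two terms have variances at most $Cv\tau^4$ and $Cv\tau^5$. So replacing $H$ by $H^\circ+Y$ in $E[W_\tau f'(H)]$ costs at most $C\theta\sqrt v\,\tau^2$.

Write $Y=Y_1+Y_2$, where $Y_1$ is the integral over $\{\rho_\tau>0\}$. Given $N^\circ$, the two parts are independent. The variable $Y_1$ is then a compensated Poisson integral of a deterministic function bounded by $Ca\tau$, and its variance $\varsigma^2$ is at least $cv\tau^3W_\tau$.

By [15, Corollary 3.4], a compensated Poisson integral of $\phi$ with variance $\varsigma^2>0$ is within Wasserstein distance $\varsigma^{-2}\int|\phi|^3\le\|\phi\|_\infty$ of $\varsigma Z$, where $Z\sim\gamma$. Also, for every $x$,
$$|Ef'(x+\varsigma Z)|=\varsigma^{-1}|E[Zf(x+\varsigma Z)]|\le\frac1{\theta\varsigma}.$$
On $\{W_\tau>0\}$ we therefore have
$$\big|E[f'(H^\circ+Y)\mid N^\circ,Y_2]\big|\le C\theta a\tau+\frac{C}{\theta\sqrt{v\tau^3W_\tau}} .$$
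Multiply by $W_\tau\le1$ and take expectations. ∎

### 3.5 Proof of Proposition 4

**Finite $\nu$.** Here $\Phi$ is bounded. Fix $a$ with $\nu(|z|>a)>0$. Lemma 5 gives
$$\limsup_{\Theta\to\infty}\mathcal E(\widetilde W;\theta,\Theta)\le C\big(\sqrt\tau+(\theta a\tau)^{-1}\big),$$
while $E\widetilde W=EW_\tau\to EW_0>0$ as $\tau\to0$. Taking $\tau$ small and then $\theta$ large gives (8).

**Infinite $\nu$.** Now $\Phi$ is continuous, nondecreasing and unbounded. It satisfies $\Phi(2\theta)\le4\Phi(\theta)$ and $\Phi(\theta)\le m_2\theta^2$. Write $\mathcal E(\theta,\Theta)=\mathcal E(W_0;\theta,\Theta)$. Throughout, $M$ is sufficiently large.

*Step 1.* Suppose that $\theta\le\Theta$, $M\le\Phi(\Theta)\le4M$ and $\nu(|z|>M^{5/6}/\theta)\ge M/2$. Apply Lemma 5 with $\tau=M^{-2/3}$ and $a=M^{5/6}/\theta$. Since $\Theta^2\ge M/m_2$, every term in its bound is $O(M^{-1/6})$. So is $E|\widetilde W-W_0|$. Hence
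$$\mathcal E(\theta,\Theta)\le CM^{-1/6}.$$
This step places no restriction on the ratio $\Theta/\theta$.

*Step 2.* Suppose that $\theta\le\Theta\le2\theta$ and $M=\Phi(\theta)$. We show that
$$\mathcal E(\theta,\Theta)\le CM^{-1/90}.$$
By Step 1, we may assume $\nu(|z|>M^{5/6}/\theta)<M/2$. Let $r$ run over the numbers $1,2,4,\dots$ below $2M^{5/6}$. Then
$$\frac M2\le\int_{|\theta z|\le M^{5/6}}\min(1,\theta^2z^2)\,\nu(dz)\le\sum_r4r^{-2}\theta^2V(r/\theta).$$
Since $\sum_rr<4M^{5/6}$, some $r\ge1$ satisfies $\theta^2V(r/\theta)\ge M^{1/6}r^3/32$. Put
$$\varepsilon=M^{-1/90},\qquad a=r/\theta,\qquad\tau=\varepsilon^4/r,\qquad v=\theta^{-2}\varepsilon^{-14}r^3 .$$
Because $14/90<1/6$, we have $v\le V(a)$. The three terms in Lemma 6 are at most $\varepsilon$, $\varepsilon^4$ and $\varepsilon$. Also $E|W_\tau-W_0|\le C\varepsilon^2$. This proves the claim.

*Step 3.* Choose $\theta_n$ with $\Phi(\theta_n)=2^n$. Put $M=2^n$ and $\theta'=\min(2M\theta_n,\theta_{n+1})$. At most $n+1$ applications of Step 2 give
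$$\mathcal E(\theta_n,\theta')\le Cn2^{-n/90}.$$
If $\theta'<\theta_{n+1}$, then $\Phi(2\theta_n)\le2M$, and
$$\nu\big(|z|>M^{5/6}/\theta'\big)\ge\nu\big(|z|>1/(2\theta_n)\big)\ge\Phi(\theta_n)-\tfrac14\Phi(2\theta_n)\ge M/2 .$$
So Step 1 applies to the pair $(\theta',\theta_{n+1})$.

In either case $\mathcal E(\theta_n,\theta_{n+1})\le Cn2^{-n/90}$. These bounds are summable, so (8) holds with $W=W_0$ and $\theta=\theta_n$ for large $n$. ∎

## 4. High frequencies

Let $P_R$ be the law of $F_R$. We use the convention $\hat\mu(\theta)=\int e^{i\theta x}\mu(dx)$.

**Lemma 7.** *Let $\beta$ be a Schwartz function with $\hat\beta=1$ on some interval $[-\epsilon,\epsilon]$. Then $\|P_R-P_R*\beta\|\le Ce^{-cR}$.*

*Proof.* Truncate the density of the absolutely continuous part given by Proposition 4. This yields constants $\alpha,\Lambda>0$ and a set $E_0$ with $\pi(E_0)>0$ that have the following property. For $\mathbf e\in E_0$, the conditional law of $H$ dominates $\alpha\phi_{\mathbf e}(x)dx$, where $\phi_{\mathbf e}$ is a probability density bounded by $\Lambda$ and supported in $[-\Lambda,\Lambda]$. Call densities with these two bounds *good*.

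For small $\eta>0$, the set $\{|x|\le\Lambda:\cos(\theta x-b)>1-\eta\}$ has measure at most $1/(2\Lambda)$, uniformly in $b$ and in $|\theta|\ge\epsilon$. Hence every good density satisfies $|\hat\phi(\theta)|\le\varrho:=1-\eta/2$ for $|\theta|\ge\epsilon$.

Let $\phi$ be a convolution of $l\ge1$ good densities. Plancherel's theorem gives $\|\phi-\phi*\beta\|_{L^2}\le C\varrho^l$. On $|x|\le l\Lambda+\varrho^{-l}$ use Cauchy–Schwarz. Outside this interval use the support of $\phi$ and the decay of $\beta$. This gives
$$\|\phi-\phi*\beta\|_{L^1}\le Ce^{-cl}.$$
The bound is preserved when $\phi$ is convolved with any probability measure.

Choose $n\ge cR$ indices $j_1,\dots,j_n$, spaced three apart, such that all $j_i$ and $j_i+1$ are interior. Condition on every $\eta_j$ with $j\notin\{j_1,\dots,j_n\}$. Then $F_R$ is a constant plus the sum of the independent variables $X_{j_i}+X_{j_i+1}$. The $i$th of these has the conditional law of $H$ given $\mathbf e=(\eta_{j_i-1},\eta_{j_i+1})$. These pairs are i.i.d. with law $\pi$.

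Splitting off the good components represents $P_R$ as a mixture of measures with $l$ good convolution factors, where $l$ is binomial with parameters $n$ and $\alpha\pi(E_0)$. Therefore $\|P_R-P_R*\beta\|\le C\,Ee^{-cl}\le Ce^{-c'R}$. ∎

## 5. Low frequencies

**Lemma 8.** *Let $m_k<\infty$ for an integer $k\ge2$. There is $\epsilon>0$, independent of $R$, such that $\hat P_R=e^{\psi_R}$ on $[-\epsilon,\epsilon]$, with $\psi_R\in C^k$ and $\psi_R(0)=0$. On this interval,*
$$|\psi_R^{(r)}(\theta)|\le CR\quad(r\le k),\qquad|\psi_R^{(k)}(\theta)-\psi_R^{(k)}(0)|\le CR\,\omega_k(|\theta|),\tag{12}$$
$$\psi_R(\theta)=\sum_jE\big[e^{i\theta(X^R_{j-1}+X^R_j)}-e^{i\theta X^R_{j-1}}\big]+O(R|\theta|^3).\tag{13}$$

*Proof.* Shift the indices so that $F_R=X_1^R+\dots+X_n^R$, with $n\le CR$. Put
$$Y_j=e^{i\theta X_j^R}-1,\qquad\zeta_j=E\prod_{b\le j}(1+Y_b),\qquad a_{j,l}=E[Y_jY_{j-1}\cdots Y_{j-l+1}],$$
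with $\zeta_0=\zeta_{-1}=1$. Expand the product from its last factor until a $1$ is first chosen. By 1-dependence,
$$\zeta_j=\zeta_{j-1}+\sum_{l=1}^ja_{j,l}\,\zeta_{j-l-1}.$$
Hence $\zeta_j=g_1\cdots g_j$, where $g_0=1$ and
$$g_j=1+\sum_{l=1}^j\frac{a_{j,l}}{g_{j-1}\cdots g_{j-l}},\tag{14}$$
provided the $g_j$ do not vanish.

For $f\in C^k[-\epsilon,\epsilon]$, define
$$|f|_*=\sup_\theta\sum_{r=0}^k\frac{\epsilon^r}{r!}|f^{(r)}(\theta)|,\qquad[f]=\sup_{\theta\ne0}\frac1{\omega_k(|\theta|)}\sum_{r=0}^k\frac{\epsilon^r}{r!}|f^{(r)}(\theta)-f^{(r)}(0)| .$$
Leibniz's rule gives $|fg|_*\le|f|_*|g|_*$ and $[fg]\le[f]\,|g|_*+|f|_*[g]$. We claim that, for small $\epsilon$,
$$|a_{j,l}|_*\le20^{-l},\qquad[a_{j,l}]\le C\,20^{-l}.\tag{15}$$

Separate even and odd indices and apply Cauchy–Schwarz. For any index set $A$, this gives $E\prod_{b\in A}|Y_b|\le(C|\theta|)^{|A|}$. In particular, $|a_{j,l}(\theta)|\le(C|\theta|)^l$.

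For $1\le r\le k$, the derivative $a_{j,l}^{(r)}$ is a sum of $l^r$ terms. In each term, bound the undifferentiated neighbours of differentiated factors by $2$. At least $l-3k$ further undifferentiated factors remain, and they are independent of the differentiated ones. By Hölder's inequality, the differentiated factors contribute at most $E\bar X^r$. Thus
$$|a_{j,l}^{(r)}(\theta)|\le Cl^k(C|\theta|)^{(l-3k)_+}.$$
This proves the first bound in (15). Since $\omega_k(|\theta|)\ge|\theta|$, it also proves the second bound for $l>3k$.

For $l\le3k$, the function $a_{j,l}$ is a signed sum of $2^l$ characteristic functions of sums $S$ of at most $3k$ summands. For these, $E|S^r(e^{i\theta S}-1)|\le C\omega_k(|\theta|)$ when $r\le k$. This completes the proof of (15).

Suppose inductively that $|g_b-1|_*\le\frac12$ for $b<j$. The geometric series gives $|1/g_b|_*\le2$ and $[1/g_b]\le4[g_b]$. By (14) and (15),
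$$|g_j-1|_*\le\sum_{l\ge1}10^{-l}<\tfrac12,\qquad[g_j]\le C+2\sum_{l\ge1}l\,10^{-l}\max_{b<j}[g_b]\le C+\tfrac14\max_{b<j}[g_b].$$
So the induction continues, and $\sup_j[g_j]\le C$. The logarithmic series then gives $|\log g_j|_*+[\log g_j]\le C$. Hence $\psi_R=\sum_j\log g_j$ satisfies (12).

The summands are centered, so $a_{j,1}=O(\theta^2)$. Together with (14) and $|a_{j,l}|\le(C|\theta|)^l$, this gives $g_j=1+O(\theta^2)$. Inserting this back into (14) gives $\log g_j=a_{j,1}+a_{j,2}+O(|\theta|^3)$, where $a_{1,2}=0$. Since $a_{j,1}+a_{j,2}=E[Y_j(1+Y_{j-1})]$, (13) follows. ∎

## 6. Proof of Theorem 1

### 6.1 Upper bounds

We prove that, if $m_k<\infty$ for an integer $k\ge2$, then
$$\|\mu_R-\gamma_{R,k}\|_w\le C\varepsilon_R,\qquad\varepsilon_R:=R^{1-k/2}\,\omega_k(R^{-1/2}).\tag{16}$$

Put
$$w(x)=\psi_R(x/\sigma_R)+\frac{x^2}2,\qquad T(x)=\sum_{j=3}^k\frac{\kappa_j(R)(ix)^j}{j!}.$$
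By (12), $\kappa_j(R)=O(R^{1-j/2})$. By (12) and Taylor's formula, for $r=0,1,2$ and $|x|\le\epsilon\sigma_R$,
$$|(w-T)^{(r)}(x)|\le CR^{1-k/2}|x|^{k-r}\omega_k(|x|/\sigma_R)\le C\varepsilon_R(1+|x|)^{k+1}.$$
These bounds allow us to fix $\epsilon_1\in(0,\epsilon]$ such that, for $|x|\le\epsilon_1\sigma_R$, both $|w(x)|$ and $\sum_{j=3}^k|\kappa_j(R)x^j|/j!$ are at most $x^2/4$.

We have $\hat\gamma_{R,k}(x)=e^{-x^2/2}\Pi(x)$. Here $\Pi(x)$ is the Taylor polynomial of degree $k-2$ at $b=0$, evaluated at $b=1$, of the function
$$b\mapsto\exp\sum_{j=3}^kb^{j-2}\frac{\kappa_j(R)(ix)^j}{j!} .$$
By the integral form of the remainder, $e^T-\Pi$ and its first two derivatives are bounded by $CR^{-(k-1)/2}(1+|x|)^Ce^{x^2/4}$ for $|x|\le\epsilon_1\sigma_R$. Also $R^{-(k-1)/2}\le\varepsilon_R$, and $e^w-e^T=(w-T)\int_0^1e^{bw+(1-b)T}db$. Therefore
$$\Big|\frac{d^r}{dx^r}\big(\hat\mu_R-\hat\gamma_{R,k}\big)(x)\Big|\le C\varepsilon_R(1+|x|)^Ce^{-x^2/4}\qquad(r\le2,\ |x|\le\epsilon_1\sigma_R).$$

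Choose a Schwartz function $\beta$ such that $\hat\beta=1$ near $0$ and $\operatorname{supp}\hat\beta\subset(-\epsilon_1,\epsilon_1)$. Let $\tilde\mu_R$ be the image of $P_R*\beta$ under $x\mapsto x/\sigma_R$. The second moments of $\mu_R$ and $|\tilde\mu_R|$ are bounded. So Lemma 7 and Cauchy–Schwarz give $\|\mu_R-\tilde\mu_R\|_w\le Ce^{-cR}$.

The Fourier transform of $\tilde\mu_R-\gamma_{R,k}$ is
$$G(x)=\hat\beta(x/\sigma_R)\big(\hat\mu_R-\hat\gamma_{R,k}\big)(x)+\big(\hat\beta(x/\sigma_R)-1\big)\hat\gamma_{R,k}(x).$$
The second term and its first two derivatives are exponentially small in $L^2$. Since $(1+|x|)/(1+x^2)\in L^2$, Cauchy–Schwarz and Plancherel give
$$\|\tilde\mu_R-\gamma_{R,k}\|_w\le C\big(\|G\|_{L^2}+\|G''\|_{L^2}\big)\le C\varepsilon_R .$$
This proves (16), and hence (a) and (c).

Now suppose that $m_{2+\delta}<\infty$, with $0<\delta<1$. Dominated convergence gives $\omega_2(r)=o(r^\delta)$. Fubini's theorem gives $\int_0^1r^{-1-\delta}\omega_2(r)\,dr\le CE\bar X^{2+\delta}<\infty$. Together with (16) for $k=2$, these prove the upper bounds in (b).

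### 6.2 The lower bound and necessity

Put $\chi(x)=\cos x-1+x^2/2$ and $\Gamma(x)=\min(x^2,x^4)$. Then $0\le\chi\le\Gamma$ and $\Gamma(xy)\ge\Gamma(x)\Gamma(y)$. Uniformly in $x$,
$$\begin{aligned}\chi(x+y)-\chi(x)-\chi'(x)y&=y^2\int_0^1(1-r)\big(1-\cos(x+ry)\big)dr\\&\ge y^2\Big(\frac12-\Big|\int_0^1(1-r)e^{iry}dr\Big|\Big)\ge c\,\Gamma(y).\end{aligned}\tag{$*$}$$
The last step holds because $2(1-r)$ is a probability density on $[0,1]$, so its characteristic function has modulus at most $1-c\min(1,y^2)$.

Apply Itô's formula to $\chi(\theta\,\cdot)$ and the martingale in time whose terminal value is $X_1$. The local martingale term has mean zero, because $\chi''$ is bounded and the martingale is square integrable. By $(*)$,
$$E\chi(\theta X_1)\ge c\,E\int_{S_1}\!\int\Gamma\big(\theta z(1-s)\sigma(u(s,y))\big)\,\nu(dz)\,ds\,dy\ge c'\int\Gamma(\theta z)\,\nu(dz).$$
Here $c'>0$ because $EX_1^2>0$.

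The $X_j^R$ are martingale differences. Hence (13) and $(*)$ give
$$\begin{aligned}\operatorname{Re}\psi_R(\theta)+\frac{\sigma_R^2\theta^2}2&=\sum_jE\big[\chi(\theta X^R_{j-1}+\theta X^R_j)-\chi(\theta X^R_{j-1})\big]+O(R|\theta|^3)\\&\ge c\sum_jE\,\Gamma(\theta X_j^R)-CR|\theta|^3\\&\ge cR\int\Gamma(\theta z)\,\nu(dz)-CR|\theta|^3 .\end{aligned}$$
In the last step we kept only the interior indices and used $\Gamma\ge\chi$. Thus, for $1\le x\le2$,
$$|\hat\mu_R(x)|^2-e^{-x^2}\ge2e^{-x^2}\operatorname{Re}w(x)\ge c\int z^2\min(1,z^2/R)\,\nu(dz)-CR^{-1/2}.$$

Integrate this against a smooth probability density $\phi$ supported in $[1,2]$. The left side becomes $Eh(U-U')-Eh(Z-Z')$, where $h(y)=\int\phi(x)\cos(xy)\,dx$ and $U,U'\sim\mu_R$, $Z,Z'\sim\gamma$ are independent. The function $h$ is Schwartz. Replacing one variable at a time bounds the difference both by $2\|h'\|_{L^1}d_K(R)$ and by $2\|h'\|_\infty d_W(R)$. Since $d_K\le d_{TV}$, this proves (1) for all three distances.

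Finally, $R^{\delta/2-3/2}$ is integrable at infinity when $\delta<1$, and
$$\int_1^\infty R^{\delta/2-1}\int_{|z|>\sqrt R}z^2\,\nu(dz)\,dR=\frac2\delta\int_{|z|>1}z^2(|z|^\delta-1)\,\nu(dz).$$
So (1) gives the necessity in (b).

### 6.3 Exact constants

In this subsection $t>0$ is general, and $\varphi_R$ is the corresponding kernel. Assume $m_3<\infty$. Put $\bar m_3=\int z^3\nu(dz)$ and $I(g)=\int g\,dL$. Let $g_1,g_2,g_3$ be predictable, bounded in $L^3$, and of bounded support. Itô's formula gives
$$E\prod_{i=1}^3I(g_i)=\bar m_3\int E[g_1g_2g_3]\,ds\,dy+m_2\sum_{\rm cyclic}\int E\big[(g_1g_2)(s,y)\,I(g_3\mathbf 1_{[0,s]})\big]\,ds\,dy.\tag{$**$}$$

Take each $g_i$ equal to $\varphi_R\sigma(u)$. By (3), the inner stochastic integral may be restricted to $D(s,y)$. By stationarity and the isometry, $EF_R^3=A_3R+O(1)$ and $\sigma_R^2=A_2R+O(1)$, where
$$A_2=2m_2\int_0^t(t-s)^2E\,\sigma(u(s,0))^2\,ds,$$
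$$A_3=2\int_0^t(t-s)^2E\Big[\bar m_3(t-s)\,\sigma(u(s,0))^3+3m_2\,\sigma(u(s,0))^2M_s\Big]ds,$$
and $M_s=\int_{D(s,0)}(t-r)\sigma(u(r,y))\,L(dr,dy)$. Hence $\kappa_3(R)=\kappa R^{-1/2}+O(R^{-3/2})$, with
$$\kappa=A_3/A_2^{3/2}.\tag{17}$$

By (c) with $k=3$, $\sqrt R(\mu_R-\gamma)\to\frac\kappa6\mathrm{He}_3\,\gamma$ in the norm $\|\cdot\|_w$. The distribution function of $\mathrm{He}_3\,\gamma$ is $(2\pi)^{-1/2}\Psi$, where $\Psi(x)=(1-x^2)e^{-x^2/2}$. The three limits in (d) follow from
$$\tfrac12\int|\Psi'|=1+4e^{-3/2},\qquad\sup|\Psi|=1,\qquad\int|\Psi|=4e^{-1/2}.$$
The last assertion of (d) follows from (c) with $k=4$.

### 6.4 The functional limit

Fix a finite time horizon. Up to an error bounded in $L^2$, a linear combination $\sum_ib_iF_R(t_i)$ is a sum of $2\lfloor R\rfloor$ consecutive terms of the sequence
$$\int_j^{j+1}\sum_ib_i\big(u(t_i,x)-1\big)\,dx,\qquad j\in\mathbb Z .$$
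This sequence is stationary, centered, square integrable and finitely dependent. The central limit theorem for such sequences [16] gives convergence of the finite-dimensional distributions to a centered Gaussian limit.

The kernel $\varphi_R$ is 1-Lipschitz in $t$ and is supported on a set of area $O(R)$. By the isometry, $E|F_R(t)-F_R(t')|^2\le CR|t-t'|^2$. Kolmogorov's criterion then gives tightness, as already noted in [2]. This proves (e) and completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

For items 1 and 2, it suffices by Theorem 1(d) to show that $A_3\ne0$.

**Item 1.** Let $t\to0$. By (2), $u(s,0)\to1$ in $L^3$ and $\|M_s\|_3=o(t)$, uniformly in $s\le t$. Hence $A_3=\frac12\bar m_3\sigma(1)^3t^4+o(t^4)$.

**Item 2.** Let $u_n$ be the Picard iterates, with $u_0=1$. Consider products of at most three factors $I(h_iu_{n_i})$, where the $h_i\ge0$ are deterministic, bounded and of bounded support. Every such product has nonnegative expectation. This follows by induction on $\sum_i(n_i+1)$, using the isometry, $(**)$ and
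$$u_{n+1}(q)=1+I\big(\tfrac12\mathbf 1_{D(q)}u_n\big).$$
By $L^3$ convergence, the same holds with $u$ in place of the iterates.

Write $u(s,0)=1+U$. Then $Eu(s,0)^3\ge1$, and for $s>0$,
$$E[u(s,0)^2M_s]\ge2E[UM_s]=m_2\int_{D(s,0)}(t-r)\,Eu(r,y)^2\,dr\,dy>0 .$$
Thus $A_3>0$.

**Item 3.** The lower bound follows from (1), since $R\,\nu(|z|>\sqrt R)\ge cR^{1-\alpha/2}$ and $\alpha<3$.

For the upper bound, split the integrator in the definition of $\bar X$ at jump size $1/r$. Since $\sigma$ is bounded, we can apply (2) with $k=3$ to the small jumps and with $k=2$ to the large ones. This gives
$$\omega_2(r)\le C\Big(r+r\int_{|z|\le1/r}|z|^3\nu(dz)+\int_{|z|>1/r}z^2\nu(dz)\Big)\le Cr^{\alpha-2}.$$
Now apply (16) with $k=2$. ∎
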